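# A calculus proof of the Kamont–Karagulyan maximal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamont and Karagulyan proved that the maximum of $n$ bounded multiplier transforms of a wavelet type expansion has norm $O(\sqrt{\log(n+1)})$ on $L^p$, for $1<p<\infty$. We give a short proof. For $p=2$ it uses only the mean value theorem and the inequalities of Hölder and Bessel. The other exponents follow from the classical Calderón–Zygmund theorem. No Haar expansion, martingale, square function or good-$\lambda$ inequality is used.

## 1. Introduction

### The theorem

Divide the positive integers into generations $G_0=\{1,2\}$ and $G_i=\{2^i+1,\dots,2^{i+1}\}$ for $i\ge1$. Put $s_k=2^i$ for $k\in G_i$. Let $t_1=1/2$, and let $t_k=(2j-1)/2^{i+1}$ when $k=2^i+j$ with $1\le j\le 2^i$. Thus $t_k$ is the centre of a dyadic subinterval of $[0,1]$ of length $1/s_k$.

Real functions $\phi_1,\phi_2,\dots$ on $[0,1]$ form a *wavelet type system* if, for some $c>0$, $0<\alpha\le1$ and $0<\delta<1$,

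$$\int_0^1\phi_k=0,\tag{W1}$$

$$|\phi_k(x)|\le \frac{c\,s_k^{1/2}}{(1+s_k|x-t_k|)^{1+\delta}},\tag{W2}$$

$$|\phi_k(x)-\phi_k(y)|\le \frac{c\,s_k^{1/2}(s_k|x-y|)^\alpha}{(1+s_k|x-t_k|)^{1+\delta}}\qquad\text{if } s_k|x-y|\le1.\tag{W3}$$

Unmarked integrals are over $[0,1]$, and $\langle f,g\rangle=\int fg$. Logarithms are to base 2. Constants implied by $\lesssim$ depend only on $c,\alpha,\delta$.

**Theorem 1** (Kamont–Karagulyan [9, Theorem 1.1]). *Let $\Phi=(\phi_k)$ be an orthonormal wavelet type system and let $1<p<\infty$. For all $n,M\ge1$, all numbers $|\lambda_{k,l}|\le1$ and all $f\in L^p$,*

$$\Big\|\max_{1\le l\le n}\Big|\sum_{k=1}^M\lambda_{k,l}\langle f,\phi_k\rangle\phi_k\Big|\Big\|_p\le C\sqrt{\log(n+1)}\,\|f\|_p,$$

*where $C$ depends only on $p,c,\alpha,\delta$.*

In the notation of [9], this is the bound $\mathcal A_n^p(\Phi)\le C\sqrt{\log(n+1)}$. As explained there, the order of growth is sharp. The case $p=2$ implies that $\log n$ is an almost everywhere convergence Weyl multiplier for every orthonormal system of non-overlapping $\Phi$-polynomials.

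### Previous proofs

The simplest earlier proof of Theorem 1 that I know is the one in [9]. It has three stages.

1. The Calderón–Zygmund theorem and Khintchine's inequality give a Littlewood–Paley inequality for $\Phi$.
2. Six lemmas, using the Fefferman–Stein vector-valued maximal inequality, produce a common $L^p$ majorant for the Haar square functions of all the transforms of $f$.
3. The good-$\lambda$ inequality of Chang, Wilson and Wolff [2] gives the factor $\sqrt{\log(n+1)}$.

This use of [2] appears in the work of Grafakos, Honzík and Seeger on Fourier multipliers [6]. It also underlies Karagulyan's results for the Haar and Franklin systems [10, 11] and the recent result for martingale transforms in [12].

Karagulyan and Melkumyan [13] use a stopping-time argument to obtain a $\sqrt{\log n}$ bound in $L^2$ for sums of $n$ individual wavelets. That does not cover Theorem 1, where the number $M$ of wavelets is unrestricted. For wavelet polynomials they refer to [9].

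### What is new

The contribution of this note is the proof. We regard the $n$ sums as one $\mathbb R^n$-valued sum, replace the squared maximum by a smooth function, and add the wavelets one at a time. Since $\phi_m$ has mean zero, we may subtract from the gradient its value at $t_m$ in the first-order term. What remains is the usual almost-orthogonality sum for wavelets, multiplied by $\log(n+1)$.

This settles $p=2$ without any theorem from harmonic analysis. Of the tools listed above we keep only the Calderón–Zygmund theorem, in its vector-valued form, and only to change the exponent. Its standard proof is recalled in the appendix. The argument also shows that orthonormality can be dropped (Section 5).

The ingredients have well-known sources. Expanding the squared $\ell^q$ norm with $q\approx\log n$ is the standard proof of Nemirovski's inequality for independent random vectors [4]. For martingales in smooth spaces see Pisier [14]. Dedecker and Merlevède [3] use such expansions for dependent sequences, and Lemma 2 below is an inequality of the same kind. Xu [15] relates smoothness of a norm to one-sided Littlewood–Paley inequalities. Almost-orthogonality estimates such as (7) are classical; see [5].

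## 2. A second-moment inequality

In Sections 2 and 3, $\|z\|=\max_l|z_l|$ for $z\in\mathbb R^n$.

**Lemma 2.** *Let $d_1,\dots,d_M:[0,1]\to\mathbb R^n$ be bounded measurable functions of mean zero, and let $t_1,\dots,t_M$ be any points of $[0,1]$. Put $q=2\lceil\log(n+1)\rceil$. Then*

$$\int\Big\|\sum_m d_m\Big\|^2\le 8q\Big(\sum_m\int\|d_m\|^2+\sum_{k<m}\int\|d_k(x)-d_k(t_m)\|\,\|d_m(x)\|\,dx\Big).$$

*Proof.* The integer $q$ is even, and $n^{2/q}\le2$. For $\eta>0$ define

$$N(z)=\Big(\eta+\sum_{l=1}^n z_l^q\Big)^{2/q}.$$

This function is smooth, and $N(z)\ge\|z\|^2$. Writing $\zeta=z/\sqrt{N(z)}$ and differentiating twice, we find

$$D^2N(z)[a,b]=2(q-1)\sum_l\zeta_l^{q-2}a_lb_l-2(q-2)\Big(\sum_l\zeta_l^{q-1}a_l\Big)\Big(\sum_l\zeta_l^{q-1}b_l\Big).$$

Since $\sum_l\zeta_l^q\le1$, Hölder's inequality gives $\sum_l|\zeta_l|^{q-r}\le n^{r/q}$ for $r=1,2$. Hence

$$|D^2N(z)[a,b]|\le4q\,n^{2/q}\|a\|\|b\|\le8q\,\|a\|\|b\|.\tag{1}$$

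Let $z,h,w\in\mathbb R^n$. By the mean value theorem, $N(z+h)-N(z)=\nabla N(z+\theta h)\cdot h$ for some $\theta\in[0,1]$. Applying (1) on the segment from $w$ to $z+\theta h$ gives

$$N(z+h)-N(z)\le\nabla N(w)\cdot h+8q\big(\|h\|+\|z-w\|\big)\|h\|.\tag{2}$$

Put $S_m=d_1+\dots+d_m$ and $S_0=0$. In (2) take

$$z=S_{m-1}(x),\qquad h=d_m(x),\qquad w=S_{m-1}(t_m),$$

and integrate in $x$. The term $\nabla N(w)\cdot d_m(x)$ has integral zero, because $w$ does not depend on $x$. Therefore

$$\int N(S_m)-\int N(S_{m-1})\le8q\int\Big(\|d_m(x)\|+\sum_{k<m}\|d_k(x)-d_k(t_m)\|\Big)\|d_m(x)\|\,dx.$$

Sum over $m$, use $N(S_M)\ge\|S_M\|^2$ and $N(S_0)=\eta^{2/q}$, and let $\eta\to0$. ∎

For the Haar functions the sum over $k<m$ vanishes, since each Haar function is constant on the dyadic interval of any later one. For wavelets, we now check that its terms decay geometrically with the gap between generations.

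## 3. The case $p=2$

Let $(\phi_k)$ be a wavelet type system. Set

$$\varepsilon=\min(\alpha,\delta/3),\qquad \rho(r)=(1+|r|)^{-1-2\varepsilon},\qquad u_k(x)=s_k^{1/2}\rho\big(s_k(x-t_k)\big).$$

For all $x,y\in[0,1]$ we have

$$(1+s_k|x-t_k|)^\varepsilon\,|\phi_k(x)|\le c\,u_k(x),\tag{3}$$

$$|\phi_k(x)-\phi_k(y)|\le c\,(s_k|x-y|)^\varepsilon\big(u_k(x)+u_k(y)\big),\tag{4}$$

$$\int u_k\lesssim s_k^{-1/2},\qquad \sum_{k\in G_i}u_k(x)\lesssim2^{i/2}.\tag{5}$$

Indeed, (3) follows from (W2). Inequality (4) follows from (W3) if $s_k|x-y|\le1$, and from (W2) otherwise. The bounds (5) hold because $\rho$ is integrable and decreasing in $|r|$, and the centres in generation $i\ge1$ are spaced $2^{-i}$ apart.

**Proposition 3.** *For all $v_1,\dots,v_M\in\mathbb R^n$,*

$$\int\Big\|\sum_k v_k\phi_k\Big\|^2\lesssim\log(n+1)\sum_k\|v_k\|^2.\tag{6}$$

*Proof.* Let $k<m$, so that $s_k\le s_m$. By (4) for $\phi_k$ and (3) for $\phi_m$,

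$$|\phi_k(x)-\phi_k(t_m)|\,|\phi_m(x)|\le c^2(s_k/s_m)^\varepsilon\big(u_k(x)+u_k(t_m)\big)u_m(x).$$

On the interval of length $1/s_m$ centred at $t_m$ we have $u_m(x)\gtrsim s_m^{1/2}$ and $u_k(x)\gtrsim u_k(t_m)$. Together with (5), this gives

$$u_k(t_m)\int u_m\lesssim u_k(t_m)\,s_m^{-1/2}\lesssim\int u_ku_m.$$

Consequently

$$\int|\phi_k(x)-\phi_k(t_m)|\,|\phi_m(x)|\,dx\lesssim(s_k/s_m)^\varepsilon\int u_ku_m.\tag{7}$$

Also $\int\phi_m^2\lesssim\int u_m^2$ by (3).

Put $U_i=\sum_{k\in G_i,\,k\le M}\|v_k\|u_k$. Apply Lemma 2 to $d_k=v_k\phi_k$, insert these bounds, and group the terms by generation:

$$\int\Big\|\sum_kv_k\phi_k\Big\|^2\lesssim\log(n+1)\sum_{i\le j}2^{-\varepsilon(j-i)}\int U_iU_j\lesssim\log(n+1)\sum_i\int U_i^2.$$

The last step uses $2U_iU_j\le U_i^2+U_j^2$. Finally, by Cauchy–Schwarz and (5), with all sums over $k\in G_i$, $k\le M$,

$$\int U_i^2\le\int\Big(\sum_k u_k\Big)\Big(\sum_k\|v_k\|^2u_k\Big)\lesssim\sum_k\|v_k\|^2.$$

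Summing over $i$ proves (6). ∎

**Proof of Theorem 1 for $p=2$.** Let $\lambda_k=(\lambda_{k,1},\dots,\lambda_{k,n})$, so that $\|\lambda_k\|\le1$. Define

$$Tf(x)=\sum_{k=1}^M\lambda_k\langle f,\phi_k\rangle\phi_k(x)\in\mathbb R^n.$$

The maximum in Theorem 1 is $\|Tf(x)\|$. Proposition 3 with $v_k=\lambda_k\langle f,\phi_k\rangle$ and Bessel's inequality give

$$\int\|Tf\|^2\lesssim\log(n+1)\sum_k\langle f,\phi_k\rangle^2\le\log(n+1)\,\|f\|_2^2.\tag{8}$$

This is the required bound. ∎

## 4. The other exponents

We use the vector-valued Calderón–Zygmund theorem, which goes back to Benedek, Calderón and Panzone [1]; see also [7, 8]. We need only the following elementary case.

**Theorem CZ.** *Let $X,Y$ be finite-dimensional real normed spaces. Let $Tf(x)=\int K(x,y)f(y)\,dy$, where $K:[0,1]^2\to\mathcal L(X,Y)$ is bounded and measurable. Suppose that $T:L^2(X)\to L^2(Y)$ has norm at most $A$. Suppose also that, for some $\varepsilon>0$,*

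$$\|K(x,y)-K(x,y')\|+\|K(y,x)-K(y',x)\|\le A\,\frac{|y-y'|^\varepsilon}{|x-y|^{1+\varepsilon}}\tag{9}$$

*in operator norm whenever $|x-y|>2|y-y'|$. Then for $1<p<\infty$ the norm of $T:L^p(X)\to L^p(Y)$ is at most $C_{p,\varepsilon}A$, where $C_{p,\varepsilon}$ depends only on $p$ and $\varepsilon$.*

**Proof of Theorem 1 for all $p$.** Take $X=\mathbb R$, and let $Y$ be $\mathbb R^n$ with the maximum norm. The operator $T$ of Section 3 has the bounded symmetric kernel

$$K(x,y)=\sum_{k=1}^M\lambda_k\phi_k(x)\phi_k(y).$$

We verify (9) by the usual computation. Each $t_k$ is at distance at least $|x-y|/2$ from one of $x,y$. So (5) gives

$$\sum_{k\in G_i}u_k(x)u_k(y)\le2^{i/2}\rho\big(2^{i-1}(x-y)\big)\sum_{k\in G_i}\big(u_k(x)+u_k(y)\big)\lesssim2^i\rho\big(2^i(x-y)\big).$$

Let $r=|x-y|>2|y-y'|$, so that $|x-y'|\ge r/2$. By (3), (4) and the last estimate,

$$\begin{aligned}
\|K(x,y)-K(x,y')\|&\lesssim\sum_k(s_k|y-y'|)^\varepsilon\,u_k(x)\big(u_k(y)+u_k(y')\big)\\
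&\lesssim|y-y'|^\varepsilon\sum_{i\ge0}\frac{2^{i(1+\varepsilon)}}{(1+2^ir)^{1+2\varepsilon}}\lesssim\frac{|y-y'|^\varepsilon}{r^{1+\varepsilon}}.
\end{aligned}$$

In the last step we summed two geometric series, over $2^ir\le1$ and over $2^ir>1$.

By symmetry of $K$, (9) holds with a constant independent of $n$ and $M$. In view of (8), Theorem CZ applies with $A\lesssim\sqrt{\log(n+1)}$. ∎

## 5. Remarks

**1. Orthonormality is unnecessary.** Proposition 3 does not use it. Let $(\psi_k)$ be any wavelet type system and put $a_k=\langle f,\psi_k\rangle$ for $k\le M$. The case $n=1$ of (6) gives

$$\sum_k a_k^2=\Big\langle f,\sum_k a_k\psi_k\Big\rangle\lesssim\|f\|_2\Big(\sum_k a_k^2\Big)^{1/2},$$

which replaces Bessel's inequality in (8). The kernel estimate, in either variable, uses only (3)–(5). Hence Theorem 1 holds for the sums $\sum_k\lambda_{k,l}\langle f,\psi_k\rangle\phi_k$, where $(\phi_k)$ and $(\psi_k)$ are any two wavelet type systems. The biorthogonal case is noted in [9, Remark 1.4]. Complex functions and multipliers are then covered by taking real and imaginary parts.

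**2. Infinite sums.** Theorem 1 also holds with $M=\infty$, and so applies to arbitrary index sets. For bounded $f$, the partial sums of each of the $n$ series converge in $L^2$ and are bounded in $L^{2p}$, so they converge in $L^p$. Density and the uniform bound of Theorem 1 extend this convergence to every $f\in L^p$. Now let $M\to\infty$.

## Appendix. The standard proof of Theorem CZ

We recall the argument to make clear that the constant does not depend on $X$ or $Y$. Normalize $A=1$. We claim that

$$|\{\|Tf\|>\tau\}|\le(10+8/\varepsilon)\,\|f\|_1/\tau\qquad(\tau>0).\tag{10}$$

This is trivial if $\tau\le\|f\|_1$. Otherwise, consider the maximal dyadic intervals $I$ on which the average of $\|f\|$ exceeds $\tau$. They are disjoint, their total length is at most $\|f\|_1/\tau$, and each of these averages is at most $2\tau$.

Let $g$ equal the mean of $f$ on each $I$, and equal $f$ elsewhere. Then $\|g\|\le2\tau$ almost everywhere and $\|g\|_1\le\|f\|_1$. The $L^2$ bound gives

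$$|\{\|Tg\|>\tau/2\}|\le4\|g\|_2^2/\tau^2\le8\|f\|_1/\tau.$$

Let $y_I$ be the centre of $I$. The set $\Omega=\bigcup_I\{x:|x-y_I|\le|I|\}$ has measure at most $2\|f\|_1/\tau$. The function $b=f-g$ vanishes outside the intervals $I$ and has mean zero on each of them. So by (9),

$$\int_{[0,1]\setminus\Omega}\|Tb\|\le\sum_I\int_I\|b(y)\|\int_{[0,1]\setminus\Omega}\|K(x,y)-K(x,y_I)\|\,dx\,dy\le\frac2\varepsilon\|b\|_1\le\frac4\varepsilon\|f\|_1.$$

Thus $|\{x\notin\Omega:\|Tb(x)\|>\tau/2\}|\le8\|f\|_1/(\varepsilon\tau)$, and (10) follows.

Given $f$, write $f(y)=\|f(y)\|e(y)$ with $\|e(y)\|\le1$. The sublinear operator $h\mapsto\|T(he)\|$ on scalar functions is of weak type $(1,1)$ by (10), and has norm at most $1$ on $L^2$. The scalar Marcinkiewicz interpolation theorem gives the result for $1<p<2$.

The adjoint of $T$ has kernel $K(y,x)^*\in\mathcal L(Y^*,X^*)$ and satisfies the same hypotheses. Duality gives the result for $2<p<\infty$. ∎
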